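# Rectification of coalgebras and derived Sweedler theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over any field, we determine what strict dg coalgebras model up to quasi-isomorphism. An $\mathbb E_1$-coalgebra has a strict model exactly when it is a filtered colimit of coalgebras with finite-dimensional homology. Rectification of maps holds exactly where Tannakian reconstruction does, which includes all coconnective coalgebras. The cofree coalgebra of Anel and Joyal is the cofree $\mathbb E_1$-coalgebra, and their measuring coalgebra computes the $\infty$-categorical one for all ordinary algebras. In contrast, we construct a nonzero $\mathbb E_1$-coalgebra with no nonzero finite comodule.

## 1. Introduction

Let $k$ be a field and $\mathcal D$ its derived $\infty$-category. Complexes are unbounded and homologically graded. There are two homotopy theories of counital, not necessarily conilpotent, coalgebras:
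$$\mathrm{Str}=\mathrm{dgCoalg}[\text{quasi-isomorphisms}^{-1}],\qquad \mathrm{Coalg}=\mathrm{Alg}(\mathcal D^{op})^{op}.$$
We call objects of the first *dg coalgebras* and objects of the second *coalgebras*. The comparison functor $\Phi:\mathrm{Str}\to\mathrm{Coalg}$ has a right adjoint $R$. For algebras, the analogue of $\Phi$ is an equivalence [HA, 7.1.4.6].

Anel and Joyal [AJ] develop the cofree dg coalgebra $T^\vee(V)$ and the measuring coalgebra $\{A,B\}$. They build on Sweedler's *fundamental theorem*: a dg coalgebra is the filtered union of its finite-dimensional subcoalgebras. They leave homotopy theory aside. Which coalgebras and maps can be made strict, and are these constructions homotopically correct?

### Previous results

Model structures presenting $\mathrm{Str}$ and its nonnegatively graded version are constructed in [GG, HKRS, LL]. Péroux [P] constructed an $\infty$-categorical measuring coalgebra $\{A,B\}_\infty$.

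The strongest comparison results are due to Petersen, Roca i Lucio and Yalin. Following a conjecture of Le Grignou and Lejay, they proved that $A_\infty$-coalgebras present $\mathrm{Coalg}$ [PRY1]. In [PRY2] they point out that strict coalgebras do not. For *conilpotent* coalgebras they give counterexamples to full faithfulness, building on work of Chen, and prove full faithfulness on bar constructions of homotopy complete algebras. Rectification of simply connected coalgebras is a classical consequence of Koszul duality.

### Results

Call a coalgebra or comodule *finite* if its total homology is finite-dimensional.

**Theorem A.**

1. $\Phi$ restricts to an equivalence $\mathrm{Str}^{\rm fin}\simeq\mathrm{Coalg}^{\rm fin}$.
2. $\mathrm{Str}$ is the localization of $\mathrm{Ind}(\mathrm{Coalg}^{\rm fin})$ at the maps inducing isomorphisms on $\operatorname{colim}H_*$. The functor $\Phi$ is induced by taking colimits.
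3. A coalgebra has a strict model if and only if it is a filtered colimit of finite coalgebras.

Call a coalgebra $C$ *Tannakian* if the map
$$\operatorname*{colim}_{M\to C}H_*(M)\longrightarrow H_*(C)\tag{1}$$
is bijective. The colimit runs over finite $C$-comodules with a comodule map to $C$.

**Theorem B.** *For every coalgebra $C$, the counit $\Phi RC\to C$ induces the map (1) on homology. Thus $C$ is Tannakian if and only if $C\simeq\Phi D$ for some $D$ such that*
$$\mathrm{Map}_{\rm Str}(D',D)\longrightarrow\mathrm{Map}_{\rm Coalg}(\Phi D',\Phi D)$$
*is an equivalence for all $D'$. In that case every strict model $D$ of $C$ has this property. The following coalgebras are Tannakian:*

- *(a) finite coalgebras;*
- *(b) cofree coalgebras;*
- *(c) coconnective coalgebras, meaning those with $H_{>0}=0$;*
- *(d) coaugmented coalgebras with $H_{<0}=0$ and $H_0=k$, provided that $H_1=0$ or that every $H_j$ is finite-dimensional.*

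In particular, $\Phi$ is an equivalence on coconnective objects, with no finiteness or conilpotence assumption.

**Theorem C.**

1. For every complex $V$, the coalgebra $\Phi T^\vee(V)$ is the cofree object of $\mathrm{Coalg}$ on $V$.
2. Let $A$ be a cofibrant dg algebra with $H_{<0}A=0$, and $B$ a dg algebra with $H_{>0}B=0$. Then $\Phi\{A,B\}\simeq\{A,B\}_\infty$.

**Theorem D.**

1. There is a nonzero coalgebra $C$ with $H_{<0}C=0$ all of whose finite comodules are zero. It receives no map from a non-acyclic dg coalgebra.
2. $\mathrm{Coalg}$ is not compactly generated, and is not equivalent to $\mathrm{Str}$ by any functor. The hypothesis $H_{<0}A=0$ in Theorem C(2) cannot be dropped, even for $B=k$.
3. On homotopy categories $\Phi$ is neither full nor faithful, even on connected nonnegatively graded dg coalgebras.

Parts B(d) and D(3) overlap with the results recalled above, and the bare failure of rectification is not claimed as new. To my knowledge, Theorems A, C and D(1)–(2), the formula in Theorem B, and B(a)–(c) are new.

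**Sources of ideas.** Treating coalgebras through pro-objects follows Heuts [H] and [PRY1]. Formula (1) is inspired by Pridham's derived Tannaka duality [Pr]. Section 4 uses the familiar principle that homological epimorphisms are homotopy epimorphisms. The building blocks in Section 7 are modelled on endomorphism algebras of Koszul matrix factorizations [Dy]. Section 8 imitates the behaviour of Bousfield–Kan completion on bad spaces [BK].

## 2. Preliminaries

### Strict coalgebras

The category $\mathrm{dgCoalg}$ has a combinatorial model structure whose cofibrations are the injections and whose weak equivalences are the quasi-isomorphisms [HKRS, LL]. If $I$ is the chain coalgebra of the 1-simplex, then $D\otimes I$ is a cylinder on $D$. The forgetful functor is left Quillen, with right adjoint $T^\vee$.

The $\infty$-category $\mathrm{Coalg}$ is also presentable [P]. Both forgetful functors to $\mathcal D$ are conservative and preserve colimits. Hence $\Phi$ has the same two properties, and $R$ exists. Filtered colimits of dg coalgebras are homotopy colimits.

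Fix a dg algebra $B$. The convolution functor $[-,B]:\mathrm{dgCoalg}\to\mathrm{dgAlg}^{op}$ has right adjoint $\{-,B\}$ [AJ, §3.5]. It preserves quasi-isomorphisms and turns injections into surjections, so it is left Quillen. For cofibrant $A$ this gives
$$\mathrm{Map}_{\rm Str}(D,\{A,B\})\simeq\mathrm{Map}_{\mathrm{Alg}(\mathcal D)}(A,[D,B]).\tag{2}$$

Convolution extends to $\mathrm{Coalg}$ because $[-,B]:\mathcal D^{op}\to\mathcal D$ is lax monoidal. By definition, $\{A,B\}_\infty$ represents $C\mapsto\mathrm{Map}(A,[C,B])$. So (2) says
$$R\{A,B\}_\infty\simeq\{A,B\}.\tag{3}$$

The Sweedler dual $A^\circ=\{A,k\}$ is the union of the subspaces $(A/J)^*\subset A^*$, where $J$ runs over dg ideals of finite codimension [AJ, §5.2].

### Coalgebras as algebras

Choose an uncountable regular cardinal $\kappa$ larger than the dimensions occurring in the argument at hand. Let $\mathcal D^\kappa$ consist of the complexes with homology of dimension less than $\kappa$, and put
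$$\mathcal V=\mathrm{Ind}\big((\mathcal D^\kappa)^{op}\big).$$
This is stable and presentably symmetric monoidal. Write $X^\vee\in\mathcal V$ for the object represented by $X$.

Coalgebras $C$ in $\mathcal D^\kappa$ correspond contravariantly to algebras $C^\vee$ in $\mathcal V$ with representable underlying object. Comodules correspond to representable modules. Comodules over $C$ form a stable $\infty$-category whose colimits are computed in $\mathcal D$.

We use endomorphism algebras as in [HA, §4.7.1]. If $Y$ is an object of a presentable $\mathcal V$-module category, then algebra maps $E\to\mathrm{End}(Y)$ classify left $E$-module structures on $Y$.

Declare $X^\vee$ connective when $H_{>0}X=0$. This $t$-structure extends to $\mathcal V$ and is compatible with tensor products. Its truncations preserve representable objects. The standard facts about connective covers of algebras and modules over connective algebras (cf. [HA, §2.2.1 and 7.1.1.13]) translate as follows.

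- **(T1)** For every coalgebra $C$, the map $C\to\tau_{\le0}C$ is a map of coalgebras.
- **(T2)** If $C$ is coconnective, truncations of $C$-comodules are $C$-comodules. Those with homology in degree $0$ form the ordinary category of $H_0(C)$-comodules.

**Lemma 2.1.** *Let $(C\to C_i)$ be a cone of coalgebras such that $C^{\otimes n}\to\lim_i C_i^{\otimes n}$ is an equivalence in $\mathcal D$ for every $n\ge0$. Then it is a limit cone in $\mathrm{Coalg}$.*

*Proof.* Use the monadic resolution of $C^\vee$ by free algebras. It expresses $\mathrm{Map}_{\rm Coalg}(C',C)$, naturally in $C$, as a totalization whose terms are products of spaces $\mathrm{Map}_{\mathcal D}(C',C^{\otimes n})$. Each term sends the given cone to a limit cone. ∎

**Lemma 2.2.** *If $F$ is a finite coalgebra, then $\mathrm{Map}_{\rm Coalg}(C,F)\to\mathrm{Map}_{\mathrm{Alg}(\mathcal D)}(F^*,C^*)$ is an equivalence for every $C$.*

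*Proof.* Extend $X^\vee\mapsto X^*$ to a colimit-preserving lax monoidal functor $G:\mathcal V\to\mathcal D$. Let $\mathcal V_0$ be the localizing subcategory generated by the unit. On $\mathcal V_0$ the functor $G$ is monoidal.

Moreover, $\mathrm{Map}(Y,Z)\to\mathrm{Map}(GY,GZ)$ is an equivalence for $Y\in\mathcal V_0$ and all $Z$. Indeed, this holds for shifts of the unit and representable $Z$. It extends to all $Z$ by compactness, and to all $Y\in\mathcal V_0$ by colimits.

The analogous assertion for algebra maps therefore holds when the source is free on an object of $\mathcal V_0$. The algebra $F^\vee$ is a geometric realization of such algebras, and $G$ preserves this realization. ∎

## 3. Finite coalgebras

The key point is that a cofibrant dg algebra with finite-dimensional homology is quasi-isomorphic to its profinite completion.

**Proposition 3.1.** *If $A$ is cofibrant and $H_*(A)$ is finite-dimensional, then $A^\circ\to A^*$ is a quasi-isomorphism.*

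*Proof.* Regard $X=A^*$ as a left dg $A$-module, and let $\lambda:X\to k$ be evaluation at $1$. For a dg module $Y$, each chain map $\mu:Y\to k$ lifts uniquely through $\lambda$ to a module map
$$Y\to A^*,\qquad y\mapsto\big(a\mapsto\pm\mu(ay)\big).\tag{4}$$
If $Y$ is finite-dimensional, this map lands in $A^\circ$.

Fix $N=(A/J)^*\subset A^\circ$. Enlarge $N$ to a finite-dimensional *subcomplex* $N'$ such that $N'\to X$ is a quasi-isomorphism. To do so, first adjoin cycles spanning $H_*(X)$. Then adjoin chains killing a basis of the kernel on homology. We have $X=N'\oplus K$ for an acyclic subcomplex $K$.

Let $E\subset\mathrm{End}_k(X)$ be the dg algebra of endomorphisms preserving $N$. Let $E'\subset E$ consist of those that also preserve $N'$ and $K$. The quotient
$$E/E'\cong\mathrm{Hom}(K,N')\oplus\mathrm{Hom}(N'/N,K)$$
is acyclic, and both algebras surject onto $\mathrm{End}(N)$. So $E'\to E$ is a weak equivalence between fibrant dg algebras over $\mathrm{End}(N)$.

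Since $A$ is cofibrant, the action $\rho:A\to E$ is homotopic over $\mathrm{End}(N)$ to a map $\rho':A\to E'$. Through $\rho'$, the complex $N'$ becomes an $A$-module containing the original module $N$. Applying (4) to $\lambda|_{N'}$ gives a chain map $\varphi:N'\to A^\circ$ that extends the inclusion of $N$.

The maps $\rho$ and $\rho'$ are chain homotopic. By formula (4), the composite $N'\xrightarrow{\varphi}A^\circ\subset X$ is therefore chain homotopic to the inclusion of $N'$. Hence $H_*(A^\circ)\to H_*(X)$ is surjective.

A cycle of $N$ that bounds in $X$ bounds in $N'$. Applying $\varphi$, it bounds in $A^\circ$. As $N$ was arbitrary, this proves injectivity. ∎

*Proof of Theorem A.* Let $F$ be a finite coalgebra and $A$ a cofibrant model of $F^*$. By (2) and Lemma 2.2,
$$\mathrm{Map}_{\rm Str}(D,A^\circ)\simeq\mathrm{Map}(A,D^*)\simeq\mathrm{Map}_{\rm Coalg}(\Phi D,F).$$
So $RF\simeq A^\circ$, and the dual of the counit is the canonical map $A\to(A^\circ)^*$. This is an equivalence by Proposition 3.1. Since $\Phi$ is conservative, the triangle identity shows that the unit is also an equivalence on finite objects. This proves (1).

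For any $D$, the $\infty$-category $\mathrm{Str}^{\rm fin}_{/D}$ has finite colimits, so it is filtered. We claim that
$$\operatorname*{colim}_{F\in\mathrm{Str}^{\rm fin}_{/D}}H_*(F)\to H_*(D)\tag{5}$$
is bijective. It is surjective by the fundamental theorem.

For injectivity take $D$ fibrant, so that every map $F\to D$ is represented by a strict map. Let $z\in F$ be a cycle whose image bounds. Choose a finite-dimensional subcoalgebra $F_0\subset F$ containing $z$. Choose a finite-dimensional subcoalgebra $D_0\subset D$ containing the image of $F_0$ and a bounding chain. The diagram $F\leftarrow F_0\to D_0$ over $D$ shows that $[z]$ vanishes in the colimit.

The colimit functor $\mathrm{Ind}(\mathrm{Str}^{\rm fin})\to\mathrm{Str}$ has the restricted Yoneda functor as right adjoint. By (5) the counit is an equivalence, so the colimit functor is a localization. Together with (1), this gives (2). Statement (3) follows because $\Phi$ preserves colimits. ∎

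## 4. The cofree coalgebra

*Proof of Theorem C(1).* The functor $T^\vee$ preserves quasi-isomorphisms, so we may assume that $V$ has zero differential. Then $L=T^\vee(V)$ is the cofree graded coalgebra, with zero differential. Let $p:L\to V$ be its projection.

The universal coderivation of $L$ has source $\operatorname{coker}\Delta$, and also source $L\otimes V\otimes L$ [AJ, §§1.3 and 2.3]. This gives an exact sequence of bicomodules
$$0\to L\xrightarrow{\Delta}L\otimes L\xrightarrow{(1\otimes p\otimes1)(\Delta\otimes1-1\otimes\Delta)}L\otimes V\otimes L\to0.\tag{6}$$
It splits as a sequence of right comodules.

Let $T$ be the free algebra in $\mathcal V$ on $W=V^\vee$, and put $\hat T=L^\vee$. The map $p$ induces $T\to\hat T$. We must show that, for every coalgebra $C$, restriction
$$\mathrm{Map}_{\rm Alg}(\hat T,C^\vee)\to\mathrm{Map}_{\rm Alg}(T,C^\vee)=\mathrm{Map}_{\mathcal D}(C,V)$$
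has contractible fibres. Fix $f:C\to V$. It makes $E=C^\vee$ an algebra under $T$.

*Claim: $E\to\hat T\otimes_TE$ is an equivalence.* The standard cofibre sequence of bimodules $T\otimes W\otimes T\to T\otimes T\to T$ shows that $\hat T\otimes_TE$ is represented by the fibre of
$$(1\otimes p\otimes1)(\Delta_L\otimes1)-(1\otimes f\otimes1)(1\otimes\Delta_C):\ L\otimes C\to L\otimes V\otimes C.$$
We need the map from this fibre to $C$ induced by $\epsilon\otimes1$ to be an equivalence.

The homology $H=H_*(C)$ is a strict graded coalgebra. So $H_*(f)$ lifts to a coalgebra map $H\to L$, which makes $H$ a left $L$-comodule. Cotensoring (6) with $H$ gives an exact sequence
$$0\to H\to L\otimes H\to L\otimes V\otimes H\to0.$$
Thus the homology of the fibre is $H$, embedded by the coaction, and $\epsilon\otimes1$ is inverse to this embedding. This proves the claim.

Taking $C=L$ and $f=p$ gives $\hat T\otimes_T\hat T\simeq\hat T$. Let $\mathcal M$ be the $\infty$-category of right $E$-modules. It follows that restriction
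$$\mathrm{LMod}_{\hat T}(\mathcal M)\to\mathrm{LMod}_T(\mathcal M)$$
is fully faithful. Its essential image consists of the $Y$ for which $Y\to\hat T\otimes_TY$ is an equivalence.

By the claim, the $T$-action on $E\in\mathcal M$ has a contractible space of extensions to $\hat T$. Since $\mathrm{End}_{\mathcal M}(E)=E$, this space is the fibre over $f$. ∎

## 5. Tannakian reconstruction

By Theorem A(1) and (5),
$$H_*(RC)\cong\operatorname*{colim}_{F\in\mathrm{Coalg}^{\rm fin}_{/C}}H_*(F).$$
A finite coalgebra over $C$ is in particular a finite comodule over $C$. The formula in Theorem B therefore amounts to the following proposition.

**Proposition 5.1.** *The map $\operatorname{colim}_{F\to C}H_*(F)\to\operatorname{colim}_{M\to C}H_*(M)$, from the colimit over finite coalgebras to the colimit over finite comodules, is bijective.*

*Proof.* Both indexing categories have finite colimits and hence are filtered. Put $E=C^\vee$. A finite comodule $M\to C$ corresponds to a dualizable $E$-module $Y=M^\vee$ with an element $y:\mathbf 1\to Y$.

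The module map $E\to Y$ factors through the algebra map $E\to\mathrm{End}(Y)$, followed by evaluation at $y$. The algebra $\mathrm{End}(Y)$ is represented by the finite coalgebra $M^*\otimes M$. So $M\to C$ factors through a finite coalgebra, which proves surjectivity.

For injectivity, suppose that $z\in H_*(F)$ dies in the second colimit. Then there is a factorization $F\to M\to C$ of comodules, with $M$ finite, that kills $z$. Put $Z=F^\vee$. We obtain an $E$-module map $g:Y\to Z$ carrying $y$ to the unit of $Z$.

Regard $g$ as an object of $\mathrm{Fun}(\Delta^1,\mathcal V)$. Its endomorphism algebra has underlying object
$$\mathrm{End}(g)=\mathrm{End}(Y)\times_{\mathrm{Hom}(Y,Z)}\mathrm{End}(Z).$$
Using the regular representation of $Z$, form the pullback of algebras
$$Z'=\mathrm{End}(g)\times_{\mathrm{End}(Z)}Z.$$
It is represented by a finite coalgebra $F'$. The $E$-action on $g$ lifts $E\to Z$ to an algebra map $E\to Z'$. This gives a factorization $F\to F'\to C$ of coalgebras.

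By construction $g$ is $Z'$-linear. Acting on $y$ gives a map $Z'\to Y$ whose composite with $g$ is the projection $Z'\to Z$. Hence $F\to F'$ factors through $F\to M$ in $\mathcal D$, and so it kills $z$. ∎

Thus $C$ is Tannakian exactly when $\Phi RC\to C$ is an equivalence. The assertions about mapping spaces in Theorem B follow from the adjunction and the conservativity of $\Phi$. Cases (a) and (b) were proved in Sections 3 and 4. It remains to prove (c) and (d).

Call a homology class of a comodule $N$ *reachable* if it lies in the image of a map from a finite comodule.

**Lemma 5.2.** *Suppose that, for every finite comodule $M\to C$, all classes of $\operatorname{fib}(M\to C)$ are reachable. Then $C$ is Tannakian.*

*Proof.* The case $M=0$ gives surjectivity of (1). If $z\in H_*(M)$ dies in $C$, lift it to the fibre and reach it by a finite comodule $P$. Then $M\to C$ factors through the finite comodule $\operatorname{cofib}(P\to M)$, in which $z$ dies. ∎

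**Lemma 5.3.** *Let $V\to N\to N'$ be a cofibre sequence of comodules. Suppose that $V$ is a filtered colimit of finite comodules $V_\alpha$, and that each map from a finite comodule to $\Sigma V$ factors through some $\Sigma V_\alpha$. Then a class $x$ of $N$ is reachable if its image in $N'$ is.*

*Proof.* Choose a finite comodule $P\to N'$ and a class $q\in H_*(P)$ hitting the image of $x$. Factor $P\to\Sigma V$ through $\Sigma V_\alpha$. The class $q$ dies in $\Sigma V$, so after increasing $\alpha$ it dies in $\Sigma V_\alpha$.

It then lifts to $P'=\operatorname{fib}(P\to\Sigma V_\alpha)$, which maps to $N$. The image of this lift differs from $x$ by a class coming from some $V_\beta$. So $P'\oplus V_\beta$ reaches $x$. ∎

Put $\bar C=\operatorname{fib}(C\to k)$. For finite $P$, the mapping spectrum $\hom_C(P,N)$ is the totalization of the cobar complex $P^*\otimes C^{\otimes\bullet}\otimes N$. The $s$-th layer of its Tot tower is
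$$\Sigma^{-s}P^*\otimes\bar C^{\otimes s}\otimes N.\tag{7}$$

Suppose $H_{>0}\bar C=0$ or $H_{<2}\bar C=0$, and let $N$ have homology in one fixed degree. Then the degrees of the layers tend to $-\infty$ or $+\infty$ respectively, uniformly in $N$. Each homotopy group is therefore computed at a fixed finite stage. Consequently:

**(∗)** In these two cases, $\hom_C(P,-)$ commutes with filtered colimits of comodules whose homology lies in one fixed degree.

*Proof of B(c).* By Lemma 5.2 it suffices to reach every class of a bounded above comodule $N$. A class of degree $j$ comes from $\tau_{\ge j}N$, so by (T2) we may assume $N$ is bounded.

Induct on its amplitude. Let $V\to N$ be the top homology group of $N$. By (T2), $V$ is a shift of an ordinary $H_0(C)$-comodule, so it is the filtered union of its finite-dimensional subcomodules. By (∗), Lemma 5.3 applies and completes the induction. ∎

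*Proof of B(d).* Consider comodules $N$ with $H_{<0}N=0$. In the case where all $H_j(C)$ are finite-dimensional, require the same of $N$. By Lemma 5.2 and shifting, it suffices to reach all classes in $H_j(N)$ for all such $N$. We induct on $j$.

The coaugmentation makes $k$ a comodule. For $P=k$, all layers (7) have vanishing negative homology. Hence $\pi_0\hom_C(k,N)\to H_0(N)$ is surjective, which settles $j=0$.

For $j>0$, choose a sum $V$ of copies of $k$ and a map $V\to N$ that is bijective on $H_0$. Its cofibre $N'$ has $H_{\le0}N'=0$. The inductive hypothesis for $\Sigma^{-1}N'$ reaches $H_j(N')$. Lemma 5.3 now applies: by (∗) if $H_1C=0$, and because $V$ is finite in the other case. ∎

## 6. The measuring coalgebra

*Proof of Theorem C(2).* For any coalgebra $C$, the complex $[\tau_{\ge1}C,B]$ has homology only in negative degrees. So the algebra map $[\tau_{\le0}C,B]\to[C,B]$ supplied by (T1) is an equivalence on connective covers.

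Put $X=\{A,B\}_\infty$. Since $A$ is connective, it follows that
$$\mathrm{Map}(\tau_{\le0}C,X)\to\mathrm{Map}(C,X)$$
is an equivalence. Taking $C=X$ shows that $X$ is a retract of $\tau_{\le0}X$, hence coconnective. Theorem B(c) and (3) give $X\simeq\Phi RX\simeq\Phi\{A,B\}$. ∎

## 7. A coalgebra with no finite comodules

We construct dg algebras $A_n$ whose minimal models are augmented up to an arity that grows with $n$. This allows us to form an infinite tensor product of their duals. We then show that a finite comodule can accommodate only finitely many of the factors.

### The building blocks

For $n\ge1$, let
$$A_n=\frac{k[x]\langle\theta,\xi\rangle}{(\theta^2,\ \xi^2,\ \theta\xi+\xi\theta-1)}\ \otimes_{k[x]}\ \frac{k[x]\langle a,b\rangle}{(a^2,\ b^2,\ ab+ba-x^n)}.$$
Here $x$ is central, $|x|=|a|=|b|=0$, $|\theta|=1$ and $|\xi|=-1$. The differential is $d\theta=x$, and it vanishes on the other generators.

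The two factors are free over $k[x]$, on $1,\theta,\xi,\theta\xi$ and $1,a,b,ab$ respectively. Since $d(\theta\xi)=x\xi$, the homology of $A_n$ is
$$\Lambda=k[\xi]/(\xi^2)\otimes k\langle a,b\rangle/(a^2,\ b^2,\ ab+ba).$$
This algebra is independent of $n$, has dimension $8$, and lies in degrees $0$ and $-1$. Let $\epsilon:\Lambda\to k$ be its augmentation.

Put $A_{\le\ell}=A_1\otimes\dots\otimes A_\ell$, and write $x_n,\theta_n,\xi_n,a_n,b_n$ for the generators of the $n$-th factor.

**Lemma 7.1.** *If a dg $A_{\le\ell}$-module $X$ has $\dim H_*(X)=r$ with $0<r<\infty$, then $\ell\le r+\log_2r$.*

*Proof.* Let $O=k[[t_1,\dots,t_\ell]]$. Give $X[[t_1,\dots,t_\ell]]$ the differential
$$d_t=d-\sum_n t_n\xi_n.$$
It squares to zero. The elements $x_n,a_n,b_n$ act by chain maps, and $[d_t,\theta_n]=x_n-t_n$.

By the homological perturbation lemma, this complex is $O$-linearly homotopy equivalent to a complex $P=H_*(X)\otimes O$ whose differential vanishes modulo $(t_1,\dots,t_\ell)$. By Nakayama's lemma, $H_*(P)\ne0$.

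Let $\mathfrak p$ be a minimal prime in the support of $H_*(P)$, with height $h$ and residue field $K$. Then $P_{\mathfrak p}$ is homotopy equivalent to a nonzero minimal complex of total rank at most $r$ with finite length homology. Its lowest homology group surjects onto $O_{\mathfrak p}/J$, where $J$ is generated by one row of the lowest differential. The ideal $J$ is proper, has finite colength, and has at most $r$ generators. Krull's height theorem gives $h\le r$.

The vector space $H_*(P\otimes_OK)$ is nonzero and has dimension at most $r$. The operators $a_n,b_n$ act on it. They commute for distinct $n$, and satisfy
$$a_n^2=b_n^2=0,\qquad a_nb_n+b_na_n=t_n^n.$$
If $t_n\notin\mathfrak p$, these relations give a unital action of the matrix algebra $M_2(K)$. At most $h$ of the $t_n$ lie in $\mathfrak p$. So at least $\ell-h$ commuting copies of $M_2(K)$ act, and $2^{\ell-h}\le r$. Combining the two inequalities proves the lemma. ∎

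### The infinite tensor product

An $A_\infty$-coalgebra means a graded space $C$ with operations $\Delta_j:C\to C^{\otimes j}$ of degree $j-2$ satisfying the dual Stasheff identities. No conilpotence is required.

**Lemma 7.2.** *There is a nonzero $A_\infty$-coalgebra $C$ in degrees $\ge0$, with $\Delta_1=0$ and $\Delta_2$ counital, such that for every $\ell$ there is an $A_\infty$-morphism $A_{\le\ell}\to C^*$ that is unital on homology.*

*Proof.* Give $A_n$ a weight grading by $\mathbb Z/n$. The elements $x$ and $\theta$ have weight $1$, the element $\xi$ has weight $-1$, and $a$ and $b$ have weight $0$. The relations and the differential preserve weight. On $\Lambda$, weight equals degree modulo $n$. Choose a weight-preserving contraction $(i,p,h)$ of $A_n$ onto $\Lambda$, with $i(1)=1$ and $h(1)=0$.

We define minimal $A_\infty$-structures $m^{(n)}$ on $\Lambda^{\otimes n}$ inductively, starting with $k$. The tensor product of the $A_\infty$-algebra $(\Lambda^{\otimes(n-1)},m^{(n-1)})$ with the dg algebra $A_n$ is an $A_\infty$-algebra. Transfer its structure along $1\otimes(i,p,h)$ to obtain $m^{(n)}$. By induction, $(\Lambda^{\otimes n},m^{(n)})$ is $A_\infty$-quasi-isomorphic to $A_{\le n}$.

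The transfer formula [M] expresses $m_j^{(n)}$ as a sum over planar trees with $j$ leaves, with $h$ placed on the internal edges. A tree with $e$ internal edges acts on the last tensor factor by an operation $\Lambda^{\otimes j}\to\Lambda$ of degree $e$ and weight $0$. Such an operation vanishes unless $n$ divides $e$. Since $e\le j-2$, only the corolla contributes when $j\le n+1$. The corolla acts on the last factor by the product of $\Lambda$. Hence:

**(i)** The map $1\otimes\epsilon:\Lambda^{\otimes n}\to\Lambda^{\otimes(n-1)}$ commutes with $m_j$ for $j\le n+1$.

Since $h(1)=0$, we also have:

**(ii)** The map $\Lambda^{\otimes(n-1)}\to\Lambda^{\otimes n}$, $y\mapsto y\otimes1$, commutes with every $m_j$.

Let $C=\bigcup_n(\Lambda^{\otimes n})^*$, with inclusions dual to $1\otimes\epsilon$. By (i), for each fixed $j$ the duals of the $m_j^{(n)}$ are compatible once $n\ge j$. They define $\Delta_j:C\to C^{\otimes j}$. Each Stasheff identity involves finitely many operations, so it holds in $C$.

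By (ii), the map
$$\Lambda^{\otimes\ell}\to C^*=\lim_n\Lambda^{\otimes n},\qquad y\mapsto y\otimes1\otimes1\otimes\cdots$$
is a strict $A_\infty$-morphism preserving $1$. Compose it with an $A_\infty$-quasi-isomorphism $A_{\le\ell}\to\Lambda^{\otimes\ell}$. ∎

We next regard $C$ as an object of $\mathrm{Coalg}$. This is covered by [PRY1], but a direct argument also identifies the dual algebra. We use [HA, 5.4.3.8]: forgetting units identifies unital algebras with nonunital algebras that have a unit in the homotopy category, and with maps that preserve this unit.

**Lemma 7.3.** *An $A_\infty$-coalgebra $C$ with counital homology determines a coalgebra with underlying complex $C$. Its dual algebra is $A_\infty$-quasi-isomorphic to $C^*$.*

*Proof.* The cobar-bar rectification of a nonunital $A_\infty$-algebra $Y$ has the form
$$\bigoplus_{w\ge1}K_w\otimes Y^{\otimes w}.$$
Here $K_w$ is a finite-dimensional complex spanned by the compositions of $w$. We have $K_1=k$, and $K_w$ is acyclic for $w\ge2$. Multiplication adds the index $w$. The differential is the tensor product differential plus terms that lower $w$.

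Apply these formulas to $C$, regarded as an $A_\infty$-algebra in the opposite of the category of complexes. The parts with $w\le N$ are objects of this opposite category, each quasi-isomorphic to $C$. Together they form a strictly associative nonunital algebra in its ind-completion.

The image of this algebra in $\mathcal V$ has underlying object $C^\vee$. Its multiplication is induced by $\Delta_2$, so it is unital by [HA, 5.4.3.8].

Applying the functor $G$ of Lemma 2.2 gives the dg algebra $\bigoplus_wK_w\otimes(C^{\otimes w})^*$. This contains the usual rectification of $C^*$. The inclusion is a quasi-isomorphism, because both algebras are quasi-isomorphic to their common part $w=1$. ∎

*Proof of Theorem D(1).* Let $C$ be given by Lemmas 7.2 and 7.3. By [HA, 5.4.3.8] there are unital maps $A_{\le\ell}\to C^*$ in $\mathrm{Alg}(\mathcal D)$ for all $\ell$. By Lemma 7.1, every $C^*$-module with finite-dimensional homology is zero. The dual of a finite $C$-comodule is such a module.

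Given a map $\Phi D\to C$, every finite-dimensional subcoalgebra of $D$ is a finite $C$-comodule, hence acyclic. Their filtered union $D$ is then acyclic. ∎

*Proof of Theorem D(2).* The functor $T^\vee$ preserves filtered colimits [AJ, §2.2], and $H_*(T^\vee V)\cong T^\vee(H_*V)$. By Theorem C(1), the cofree functor $\mathcal D\to\mathrm{Coalg}$ preserves filtered colimits. Hence compact coalgebras are finite. Since $C$ receives no map from a nonzero finite coalgebra, $\mathrm{Coalg}$ is not compactly generated.

Suppose $\Theta:\mathrm{Str}\to\mathrm{Coalg}$ is any equivalence. For an object $X$ of either category, let $\Sigma X_+$ be the suspension of $X\sqcup k$ in pointed objects. The object $k$ is terminal, so $\Theta$ preserves this construction. The underlying complex of $\Sigma X_+$ is $k\oplus\Sigma X$.

Heuts and Land show that the loop object of an augmented $\mathbb E_1$-algebra in a stably monoidal $\infty$-category is a trivial square-zero algebra [HL, Theorem 2]. Apply this to $\mathcal D^{op}$. For $X\in\mathrm{Coalg}$, it says that $\Sigma X_+$ is a trivial coalgebra. If $X$ is not finite, $\Sigma X_+$ is therefore an infinite coproduct of nontrivial pointed objects. For finite $F\in\mathrm{Str}$, the homology of $\Sigma F_+$ rules out such a decomposition. So $\Theta$ takes finite objects to finite objects.

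The object $\Theta^{-1}C$ is not initial, so it receives a map from a non-initial finite object $F$. Then $\Theta F\to C$ contradicts D(1).

Finally, let $A$ be a cofibrant model of $C^*$. Every finite-dimensional quotient of $A$ is acyclic, so $\{A,k\}=A^\circ$ is acyclic. But $\{A,k\}_\infty$ receives a map from $C$. The counit of $C$ is nonzero and factors through this map, so $\{A,k\}_\infty\ne0$. ∎

## 8. Fullness and faithfulness

In this section $P=k\oplus P_+$ denotes an augmented dg algebra in degrees $\ge0$. Its bar construction $\mathrm{Bar}\,P$ is cofree as a graded coalgebra, because $T^\vee$ is the tensor coalgebra on strictly positive graded spaces [AJ, §5.2]. So for *every* dg coalgebra $D$, maps $D\to\mathrm{Bar}\,P$ correspond to twisting cochains $D\to P_+$.

Call $P$ *complete* if $P=\lim P/F^N$ for dg ideals $P_+=F^1\supset F^2\supset\cdots$ with $P_+F^N+F^NP_+\subset F^{N+1}$.

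Let $S=k\oplus ke$, with $e$ primitive of degree $1$. Maps $S\to\mathrm{Bar}\,P$ correspond to elements $f\in(P_+)_0$. Write $[f]$ for the map given by $f$.

**Lemma 8.1.**

1. Suppose $P/J$ is complete, where $J\subset P_+$ is a dg ideal with $JP_+=P_+J=0$. Then $\mathrm{Bar}\,P$ is fibrant.
2. A homotopy $S\otimes I\to\mathrm{Bar}\,P$ from $[f]$ to $[g]$ amounts to elements $u\in(P_+)_0$ and $v\in P_1$ with $dv=f(1+u)-(1+u)g$.

*Proof.* For (1), it suffices to show that $\mathrm{Bar}\,P\to\mathrm{Bar}(P/J)$ is a fibration whenever $P_+$ annihilates $J$. Indeed, the bar construction of a complete algebra is the limit of a tower of such maps, starting at $k$.

Let $D\subset D'$ be a quasi-isomorphism, with compatible twisting cochains $D\to P_+$ and $D'\to P_+/J$. Choose a graded linear map $\sigma:D'\to P_+$ extending the first and lifting the second. Then $\partial\sigma+\sigma*\sigma$ is a cycle in the acyclic complex $\mathrm{Hom}(D'/D,J)$. Write it as $\partial\beta$. The twisting cochain $\sigma-\beta$ solves the lifting problem.

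For (2), let $\iota$ be the edge of $I$. Up to sign, $u$ and $v$ are the values of the twisting cochain on $1\otimes\iota$ and $e\otimes\iota$. The only nontrivial component of the Maurer–Cartan equation is its value on $e\otimes\iota$, which is the stated equation. ∎

**Lemma 8.2.** *Let $Q=(T(U),d)$, with $U$ in degrees $\ge0$ and $dU\subset Q_+^2$. Put $\hat Q=\lim Q/Q_+^N$. Then $\Phi\mathrm{Bar}\,Q\to\Phi\mathrm{Bar}\,\hat Q$ has a retraction $\rho$ compatible with the projections to all $\Phi\mathrm{Bar}(Q/Q_+^N)$.*

*Proof.* It suffices to prove $\Phi\mathrm{Bar}\,Q\simeq\lim_N\Phi\mathrm{Bar}(Q/Q_+^N)$.

Let $W^N\subset\mathrm{Bar}\,Q$ be spanned by the bar words containing at least $N$ letters of $U$ in total. The associated graded complex is the bar construction of $(T(U),0)$, which is acyclic in word lengths $\ge2$. The projection $\mathrm{Bar}\,Q\to k\oplus\Sigma U$ is a quasi-isomorphism [FHT, §19]. Hence $\mathrm{Bar}\,Q\to(\mathrm{Bar}\,Q)/W^N$ is a quasi-isomorphism for every $N\ge2$.

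The kernel of $\mathrm{Bar}\,Q\to\mathrm{Bar}(Q/Q_+^N)$ lies in $W^N$. In degrees $\le m$, with $m\ge1$, it contains $W^{mN}$. So for each $j$, the tower $H_j\mathrm{Bar}(Q/Q_+^N)$ is pro-isomorphic to $H_j\mathrm{Bar}\,Q$.

All these complexes are nonnegatively graded, so the Künneth formula gives the same conclusion for every tensor power. The Milnor sequence now verifies the hypothesis of Lemma 2.1. ∎

Below, a power series ring on infinitely many variables means $\prod_n\mathrm{Sym}^n$ of their span. Products of ideals and modules consist of *finite* sums of products.

### $\Phi$ is not full

Let $Q=k\langle x_n,y_n:n\ge1\rangle$, concentrated in degree $0$. Put
$$f=\sum_nx_n^ny_n\in\hat Q,\qquad \varphi=\rho\circ\Phi[f]:\Phi S\to\Phi\mathrm{Bar}\,Q.$$
Projecting to $Q/Q_+^2$ shows that $\varphi$ vanishes on $H_1$. Suppose that $\varphi\simeq\Phi\psi$ for a map $\psi$ in $\mathrm{Str}$.

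Let $O=k[[x_n,y_n:n\ge1]]$, with maximal ideal $\mathfrak m$. Since $\mathrm{Bar}\,O$ is fibrant, the composite of $\psi$ with $\mathrm{Bar}\,Q\to\mathrm{Bar}\,O$ is represented by some $[g]$. It vanishes on $H_1$, and $H_1\mathrm{Bar}\,O=\mathfrak m/\mathfrak m^2$. So $g\in\mathfrak m^2$.

Let $O'$ be a quotient of $O$ obtained by keeping finitely many variables and truncating the degree. By construction, $\Phi[f]$ and $\Phi[g]$ agree as maps to $\Phi\mathrm{Bar}\,O'$. By Theorem B(d), $[f]$ and $[g]$ then agree in $\mathrm{Str}$. Since $O'$ is commutative, Lemma 8.1 gives $f=g$ in $O'$.

These quotients separate the elements of $O$. Hence
$$f=g=\sum_{j=1}^ru_jv_j\quad\text{in }O,\qquad u_j,v_j\in\mathfrak m.$$
Set all variables of index greater than $2r+1$ to zero, and differentiate with respect to $y_n$. This puts $x_n^n$, for every $n\le2r+1$, in the proper ideal generated by the $2r$ elements $u_j,v_j$. That contradicts Krull's height theorem.

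The homology of $\mathrm{Bar}\,Q$ lies in degrees $0$ and $1$. So this example also shows that the degree bound in B(c) is sharp, and that the proviso in B(d) cannot be omitted.

### $\Phi$ is not faithful

Let $Q$ be free on $x_n,e_n$ of degree $0$ and $c_n$ of degree $1$, for $n\ge1$. Put $t_n=x_n^n$. Define $dc_n$ and elements $z_n,w_n$ as follows.

| | $dc_n$ | $z_n$ | $w_n$ |
|---|---|---|---|
| $n$ odd | $t_ne_n-t_{n+2}e_{n+1}$ | $t_ne_nt_{n+1}$ | $c_nt_{n+1}$ |
| $n$ even | $e_nt_n-e_{n+1}t_{n+2}$ | $t_{n+1}e_nt_n$ | $t_{n+1}c_n$ |

Then $dw_n=z_n-z_{n+1}$, so $z_1=d(\sum_nw_n)$ in $\hat Q$. By Lemmas 8.1(2) and 8.2, the maps $\Phi[z_1]$ and $\Phi[0]$ to $\Phi\mathrm{Bar}\,Q$ are homotopic. We show that $[z_1]$ and $[0]$ differ in $\mathrm{Str}$.

Let $O=k[[x_n:n\ge1]]$, with maximal ideal $\mathfrak m$. Consider the complex of $O$-modules
$$X_1=\prod_nOc_n\xrightarrow{\ d\ }X_0=\prod_nOe_n,\qquad(dy)_n=t_ny_n-t_{n+1}y_{n-1},$$
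where $y_0=0$. The map $d$ is injective because $O$ is a domain. The element $w=(t_{n+1})_n$ satisfies $dw=t_1t_2e_1$.

We have $w\notin\mathfrak mX_1+\bigoplus_nkc_n$. Otherwise almost all $t_n$ would lie in one finitely generated proper ideal of $O$. Restricting to a large finite set of variables would then contradict Krull's theorem. So we can choose a linear map $\lambda:X_1\to k$ that vanishes on this subspace and has $\lambda(w)=1$. It is $O$-linear for the module $k=O/\mathfrak m$.

Let $X'$ be the complex $(d,\lambda):X_1\to X_0\oplus k$, and let $P=O\oplus X'$ be the trivial square-zero extension. The summand $k$ of $X'_0$ is an ideal annihilated by $P_+$. The quotient $O\oplus X$ is complete for the filtration by total degree in the symbols $x_n,e_n,c_n$. So $\mathrm{Bar}\,P$ is fibrant.

Sending generators to the elements of the same name defines a dg algebra map $Q\to P$. It takes $z_1$ to $(t_1t_2e_1,0)$. If $[z_1]=[0]$ in $\mathrm{Str}$, then this element is a boundary by Lemma 8.1(2), since every $1+u$ is invertible in $P_0$. The only possible bounding element is $w$, and $\lambda(w)\ne0$. This contradiction completes the proof of Theorem D. ∎
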